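\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divis}{div}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
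\numberwithin{equation}{section}

\begin{document}

\title[Unramified Galois groups and Brauer groups]
{The unramified inverse Galois problem and Brauer groups of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson and Schlank found infinitely many imaginary quadratic fields having no
unramified extension with Galois group $\Aut(\PSL(2,q^2))$, for any odd prime
power $q$. Their proof uses crossed modules, Artin--Verdier duality and the
\'etale cohomology ring of the ring of integers. We deduce their theorem from the
fact that the local invariants of one explicit Brauer class add up to zero. The
argument is valid over every number field, and it covers the general classes of
groups that they consider. The same construction gives a short proof of their
formula for the cup product $x\cup x\cup y$.
\end{abstract}
\maketitle

\section{Introduction}

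Which finite groups are Galois groups of unramified extensions of a given number
field $K$? Class field theory answers this for abelian groups. Carlson and Schlank
\cite{CS} discovered that the unramified quadratic extensions of $K$ can also rule
out certain non-solvable groups. This paper gives a short proof of their theorem.
Throughout, \emph{unramified} means unramified at all places, finite and infinite.
The results are stated in terms of the following symbol.

\begin{definition}
Let $L$ and $M=K(\sqrt d)$ be unramified quadratic extensions of $K$, possibly
equal. As $M/K$ is unramified, $\divis(d)=2\sum_\pp e_\pp\,\pp$ with
$e_\pp\in\ZZ$. Put
\[
[L,M]=\sum_{\pp\text{ inert in }L}e_\pp\ \in\ \ZZ/2\ZZ .
\]
This is the Artin symbol of $\divis(d)/2$ in $L/K$, so it does not depend on the
choice of $d$.
\end{definition}

Let $N/K$ be Galois with group $G$. A classical tool for embedding problems is to
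take an extension of $G$ by $\{\pm1\}$ and to read its $2$-cocycle as a class in
$H^2(G,N^*)\subset\Br(K)$; see \cite[Ch.~3]{ILF}. When $N/K$ is unramified this
puts no constraint on $N$. The values of the cocycle are units, so every local
invariant is zero.

We use an extension with an infinite kernel instead. The group
$G=\Aut(\PSL(2,q^2))$ consists of projective semilinear maps. Lift each of them to
a semilinear map over $\overline{\FF}_q$ whose matrix has determinant $1$. The
lifts multiply correctly up to factors $\pm t^k$, where $t$ is the $q^2$-power
Frobenius, and they conjugate $t$ to $\pm t$. Thus $G$ acts on $t$ exactly as it
acts on a suitable square root $\sqrt d\in N$. Substituting $\sqrt d$ for $t$ gives
a Brauer class, whose local invariants can be read off from $\divis(d)$. Their sum
is zero, and this forces one of the symbols $[L,M]$ to vanish.

This proves the main theorem of \cite{CS}, in the following form. Write
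\[
G_q=\PGL(2,q^2)\rtimes\Gal(\FF_{q^2}/\FF_q)\ \subseteq\ \Aut(\PSL(2,q^2)).
\]

\begin{theorem}\label{thm:main}
Let $q$ be an odd prime power. Let $K$ be a number field such that $[L,M]=1$
whenever $L\neq M$ are unramified quadratic extensions of $K$. Then no unramified
extension of $K$ has Galois group $\Aut(\PSL(2,q^2))$ or $G_q$. If such a pair
$L\ne M$ exists, then the maximal solvable quotient $(\ZZ/2\ZZ)^2$ of $G_q$ is the
Galois group of an unramified extension of $K$.
\end{theorem}

Such a pair exists, and the hypothesis holds, for $K=\QQ(\sqrt{-p_1p_2p_3})$ when
the primes $p_i$ are quadratic non-residues of one another and
$p_1p_2p_3\equiv3\pmod 4$; see Corollary~\ref{cor:quadratic}. The versions of the
theorem for general groups, \cite[Theorems 3.1 and 3.2]{CS}, are contained in
Theorem~\ref{thm:general}.

\begin{remark}
In \cite{CS} the field $K$ is totally imaginary. Three further points should be
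noted when comparing the statements.
\begin{enumerate}
\item The sum in their hypothesis is printed over the primes ``unramified'' in $L$.
Their proofs show that the inert primes are meant, and that $L$ and $M$ are meant
to be unramified.
\item The last assertion needs a pair $L\neq M$ to exist, as $K=\QQ(i)$ shows.
\item They identify $\Aut(\PSL(2,q^2))$ with $G_q$. The two groups agree only when
$q$ is prime, so we exclude both. The last assertion can fail for the larger group;
see Remark~\ref{rem:solvable}.
\end{enumerate}
\end{remark}

Carlson and Schlank derive their theorem from a formula in \'etale cohomology, which
is the other theorem of their introduction. We do not need this formula, but our
construction proves it with one diagram.

\begin{theorem}\label{thm:cup}
Let $K$ be totally imaginary and $X=\Spec\mathcal O_K$. If
$x,y\in H^1(X,\ZZ/2\ZZ)$ are the classes of the unramified quadratic extensions $L$
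and $M$, then $x\cup x\cup y\neq0$ in $H^3(X,\ZZ/2\ZZ)$ if and only if $[L,M]=1$.
\end{theorem}

This formula has been revisited several times. Ahlqvist and Carlson \cite{AC}
computed the cohomology ring with coefficients $\ZZ/n\ZZ$ for every number field.
Related formulas in terms of Artin symbols, including the case $x=y$, were proved by
Bleher, Chinburg, Greenberg, Kakde, Pappas and Taylor \cite{BCG}; see also
\cite[\S4]{CKKPPY}. Maire \cite{Maire} studied $[L,M]$ as a bilinear form. Chung,
Kim, Kim, Park and Yoo \cite[\S\S4, 6]{CKKPY} express a class in
$H^3(X,\ZZ/n\ZZ)$ as a sum of local invariants and use it to obstruct unramified
embedding problems. Their method is the closest in spirit to our
Proposition~\ref{prop:reciprocity}. Recently Sawin and Wood \cite{SW} proved general
non-existence theorems for unramified Galois groups equipped with their
Artin--Verdier class in $H_3$.

All these works pass through the \'etale cohomology of $X$. Our proof of
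Theorem~\ref{thm:main} uses no \'etale cohomology, no duality theorem, no Schur
multiplier and no cohomology in degree three. Its ingredients are classical: the
crossed product construction, the Kummer module generated by $-1$ and $\sqrt d$, and
the reciprocity law for the Brauer group. What appears to be new is the observation
that this Kummer module is the kernel of a natural extension of the semilinear
group. The criterion itself, and the choice of groups and fields, are due to Carlson
and Schlank.

\subsection{Organization}
Section~\ref{sec:groups} contains the group theory and Section~\ref{sec:fields} the
arithmetic. All the work for Theorem~\ref{thm:main} is in
Propositions~\ref{prop:semilinear} and~\ref{prop:reciprocity}.
Lemma~\ref{lem:cup} and Proposition~\ref{prop:star} extend the result to the general
groups of \cite{CS}. Section~\ref{sec:cup} proves Theorem~\ref{thm:cup}. The other
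products in $H^*(X,\ZZ/2\ZZ)$ play no role here, and we refer to \cite{AC} for them.

\section{Signed lifts of cocycles on finite groups}\label{sec:groups}

In this section we isolate a property of a finite group $G$ and verify it for the
groups of \cite{CS}. For a homomorphism $\varphi\colon G\to\QQ/\ZZ$, let
$\tilde\varphi(g)\in[0,1)$ represent $\varphi(g)$, and put
\[
f_\varphi(g,h)=\tilde\varphi(g)+\tilde\varphi(h)-\tilde\varphi(gh)\in\{0,1\}.
\]
This is an integral $2$-cocycle, and $\varphi\mapsto[f_\varphi]$ is the usual
connecting isomorphism $\delta\colon\Hom(G,\QQ/\ZZ)\to H^2(G,\ZZ)$. A homomorphism
$x\colon G\to\ZZ/2\ZZ$ gives a homomorphism $x/2\colon G\to\QQ/\ZZ$.

For a homomorphism $y\colon G\to\ZZ/2\ZZ$, let
$E_y=\{\pm t^k: k\in\ZZ\}\cong\{\pm1\}\times\ZZ$ be the $G$-module with
\[
g(-1)=-1,\qquad g(t)=(-1)^{y(g)}t .
\]
Taking the exponent of $t$ gives an exact sequence of $G$-modules
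\begin{equation}\label{eq:E}
0\to\ZZ/2\ZZ\to E_y\to\ZZ\to0 .
\end{equation}

\begin{definition}
The pair $(\varphi,y)$ is \emph{liftable} if a sign can be chosen for each $(g,h)$
so that $u(g,h)=\pm t^{f_\varphi(g,h)}$ is a $2$-cocycle with values in $E_y$.

The group $G$ has \emph{property $(\mathrm L)_a$} if there are non-zero
homomorphisms $x,y\colon G\to\ZZ/2\ZZ$ with $x=y$, and a liftable pair
$(\varphi,y)$, such that $x/2$ is an integer multiple of $\varphi$.
\emph{Property $(\mathrm L)_b$} is defined in the same way, with $x\neq y$.
\end{definition}

A reader interested only in Theorem~\ref{thm:main} may now go to
Section~\ref{sub:families}.

\begin{lemma}\label{lem:cup}
Let $x,y\colon G\to\ZZ/2\ZZ$ be homomorphisms. The connecting map of \eqref{eq:E}
sends $\delta(x/2)$ to $x\cup x\cup y\in H^3(G,\ZZ/2\ZZ)$. If this class is zero,
then $(x/2,y)$ is liftable.
\end{lemma}

\begin{proof}
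Let $f=f_{x/2}$. Then $f(g,h)=1$ exactly when $x(g)=x(h)=1$. Since $f$ is a
cocycle, the coboundary of the cochain $t^f$ is
\[
(g,h,k)\longmapsto\bigl(g(t)/t\bigr)^{f(h,k)}=(-1)^{y(g)x(h)x(k)} .
\]
This represents $y\cup x\cup x=x\cup x\cup y$. If it is the coboundary of a cochain
$w$ with values in $\{\pm1\}$, then $w\,t^f$ is a cocycle.
\end{proof}

We recall the hypotheses on groups made in \cite[\S2]{CS}. They concern a surjection
$\pi\colon G\to H$ whose kernel $P$ has abelianization of odd order, and the class
$o\in H^3(H,V)$ of a certain crossed module
\[
1\to V\to C\xrightarrow{\ \partial\ }G\xrightarrow{\ \pi\ }H\to1,
\qquad V=H_2(P,\ZZ/2\ZZ).
\]
Property $(\ast)_a$ says that $H=\ZZ/2\ZZ$ and $o\ne0$. Property $(\ast)_b$ says
that $H=(\ZZ/2\ZZ)^2$, that $V=\ZZ/2\ZZ$, and that $o=a\cup a\cup b$ for distinct
non-zero $a,b\in H^1(H,\ZZ/2\ZZ)$. The construction of $C$ does not matter to us.
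The next proof applies to any crossed module in which $V$ is finite and killed
by~$2$.

\begin{prop}\label{prop:star}
Property $(\ast)_a$ implies $(\mathrm L)_a$, and $(\ast)_b$ implies
$(\mathrm L)_b$.
\end{prop}

\begin{proof}
We first check that $\pi^*o=0$. To compute $o$, one chooses a set-theoretic section
$s$ of $\pi$ and lifts the elements $s(g)s(h)s(gh)^{-1}$ to $C$. The failure of the
cocycle identity for these lifts is a $3$-cocycle, whose class is independent of the
choices \cite[IV.5]{Brown}. Apply this to the crossed module
$(\partial,1)\colon C\to G\times_HG$, whose cokernel is the second projection to
$G$. The section $g\mapsto(s(\pi g),g)$ gives $\pi^*o$. The section
$g\mapsto(g,g)$ is a homomorphism, so it gives $0$.

Under $(\ast)_b$, the classes $x=\pi^*a$ and $y=\pi^*b$ are distinct and non-zero,
and $x\cup x\cup y=\pi^*o=0$.

Under $(\ast)_a$, the Jordan normal form shows that $V$ is a direct sum of copies of
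$\FF_2$ and $\FF_2[H]$. The latter have no higher cohomology. Hence some equivariant
projection $V\to\FF_2$ sends $o$ to the non-zero element $a\cup a\cup a$ of
$H^3(H,\FF_2)$, where $a$ generates $H^1(H,\FF_2)$. So $x=y=\pi^*a$ is non-zero and
satisfies $x\cup x\cup y=0$.

In both cases $(x/2,y)$ is liftable by Lemma~\ref{lem:cup}.
\end{proof}

\subsection{The projective semilinear groups}\label{sub:families}
Let $r=p^n$ with $p$ an odd prime. Let $\sigma$ be the automorphism $z\mapsto z^p$
of $\overline{\FF}_p$, which has infinite order. Each element of
$\PGamL(2,r)=\PGL(2,r)\rtimes\Gal(\FF_r/\FF_p)$ can be written as $g=[B]\sigma^i$,
with $B\in\GL(2,\FF_r)$ and $0\le i<n$. Define
\[
\varphi(g)=\frac in\in\QQ/\ZZ,\qquad
y(g)=\begin{cases}0&\text{if $\det B$ is a square in $\FF_r$,}\\
1&\text{otherwise.}\end{cases}
\]
Both maps are homomorphisms, the second with values in $\ZZ/2\ZZ$. Together they map
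$\PGamL(2,r)$ onto $\frac1n\ZZ/\ZZ\times\ZZ/2\ZZ$, with kernel $\PSL(2,r)$.

\begin{prop}\label{prop:semilinear}
The pair $(\varphi,y)$ is liftable on $\PGamL(2,r)$, and hence on each of its
subgroups.
\end{prop}

\begin{proof}
We work in the group $\SL(2,\overline{\FF}_p)\rtimes\langle\sigma\rangle$. Its
central element $-1$ and the element $t=\sigma^n$ generate a copy of
$\{\pm1\}\times\ZZ$. For each $g=[B]\sigma^i$ as above, choose $B$ and a square root
of $\det B$, and put
\[
A_g=B/\sqrt{\det B},\qquad s(g)=A_g\,\sigma^i .
\]
The automorphism $\sigma^n$ fixes $B$ and multiplies $\sqrt{\det B}$ by
$(-1)^{y(g)}$. So $tA_gt^{-1}=(-1)^{y(g)}A_g$, and therefore
\begin{equation}\label{eq:conj}
s(g)\,t\,s(g)^{-1}=(-1)^{y(g)}\,t .
\end{equation}
Let $h=[B']\sigma^{i'}$ and $gh=[B'']\sigma^{i''}$. The matrices
$A_g\,\sigma^i(A_h)$ and $A_{gh}$ are proportional and have determinant $1$, so they
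agree up to sign. Also $i+i'=i''+nf_\varphi(g,h)$. Thus
$s(g)s(h)=\pm s(gh)\,t^{f_\varphi(g,h)}$, and by \eqref{eq:conj} we may write
\[
s(g)s(h)=u(g,h)\,s(gh),\qquad u(g,h)=\pm t^{f_\varphi(g,h)} .
\]
Computing $s(g)s(h)s(k)$ in two ways gives
\[
u(g,h)\,u(gh,k)=s(g)u(h,k)s(g)^{-1}\cdot u(g,hk).
\]
By \eqref{eq:conj}, this is the cocycle identity in $E_y$.
\end{proof}

Now let $q=p^m$ and $r=q^2$, so that $n=2m$. It is classical that
$\Aut(\PSL(2,q^2))=\PGamL(2,q^2)$; see \cite[\S3.3]{Wilson}. The subgroup $G_q$ is
given by $\varphi\in\{0,\frac12\}$. The subgroup given by $\varphi=y/2$ is denoted
$M(q^2)$. For $q=3$ it is the Mathieu group $M_{10}$.

\begin{corollary}\label{cor:families}
The groups $\Aut(\PSL(2,q^2))$ and $G_q$ have property $(\mathrm L)_b$, and $M(q^2)$
has property $(\mathrm L)_a$.
\end{corollary}

\begin{proof}
Define $x$ by $x/2=m\varphi$ on the first group, and by $x/2=\varphi$ on the other
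two. The image of $(x,y)$ is all of $(\ZZ/2\ZZ)^2$ for the first two groups, and it
is the diagonal for the third.
\end{proof}

\section{Brauer obstructions to unramified Galois groups}\label{sec:fields}

We now state the general theorem and give examples of fields to which it applies.
The proof follows the examples.

\begin{theorem}\label{thm:general}
Let $K$ be a number field.
\begin{enumerate}
\item[(a)] Suppose that $[L,L]=1$ for every unramified quadratic extension $L/K$.
Then no group with property $(\mathrm L)_a$ is the Galois group of an unramified
extension of $K$. This applies to $M(q^2)$ and to all groups with property
$(\ast)_a$.
\item[(b)] Suppose that $[L,M]=1$ for all unramified quadratic extensions $L\neq M$
of $K$. Then no group with property $(\mathrm L)_b$ is the Galois group of an
unramified extension of $K$. This applies to $\Aut(\PSL(2,q^2))$, to $G_q$, and to
all groups with property $(\ast)_b$.
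\end{enumerate}
\end{theorem}

For an odd prime $p$, write $p^*=(-1)^{(p-1)/2}p$.

\begin{corollary}\label{cor:quadratic}
Let $\nu\in\{2,3\}$, let $p_1,\dots,p_\nu$ be odd primes with
$\bigl(\frac{p_i}{p_j}\bigr)=-1$ for all $i\neq j$, and put
$K=\QQ(\sqrt{p_1^*\cdots p_\nu^*})$. Then the groups in
Theorem~\ref{thm:general}(a) if $\nu=2$, and those in
Theorem~\ref{thm:general}(b) if $\nu=3$, are not Galois groups of unramified
extensions of $K$. The group $(\ZZ/2\ZZ)^{\nu-1}$ is such a Galois group.
\end{corollary}

\begin{proof}
By genus theory \cite[Ch.~2]{Lemmermeyer}, the quadratic extensions of $K$ that are
unramified at all finite primes are those inside
$\QQ(\sqrt{p_1^*},\dots,\sqrt{p_\nu^*})$. They are the fields
$L_i=K(\sqrt{p_i^*})$. These are distinct if $\nu=3$, while $L_1=L_2$ if $\nu=2$.
By quadratic reciprocity, at most one $p_i$ is $3$ modulo $4$. So either $K$ is
imaginary or every $p_i^*$ is positive, and the $L_i$ are unramified at infinity as
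well. Their compositum has group $(\ZZ/2\ZZ)^{\nu-1}$ over $K$.

We have $\divis(p_j^*)=2\pp_j$, where $\pp_j$ has residue field $\FF_{p_j}$. For
$i\neq j$ we have $\bigl(\frac{p_i^*}{p_j}\bigr)=\bigl(\frac{p_j}{p_i}\bigr)=-1$, so
$\pp_j$ is inert in $L_i$. Hence $[L_i,L_j]=1$, which is the required hypothesis.
\end{proof}

The imaginary fields here are those of \cite[Corollaries 3.1 and 3.2]{CS}. By
Dirichlet's theorem there are infinitely many of them. For instance, take
$(3,\ell)$ or $(3,5,\ell)$ with $\ell\equiv17\pmod{60}$ prime.

The proof of Theorem~\ref{thm:general} uses two facts from class field theory.
\begin{enumerate}
\item[(B1)] Let $F'/F$ be a finite unramified extension of non-archimedean local
fields, with group $D$. If the normalized valuation sends
$\alpha\in H^2(D,F'^*)$ to $\delta\chi\in H^2(D,\ZZ)$, then the invariant of
$\alpha$ is $\chi(\Frob)$. This is the definition of the invariant
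\cite[Ch.~VI, \S1.1]{CF}.
\item[(B2)] The local invariants of a class in $\Br(K)$ have sum zero
\cite[Ch.~VII, \S10]{CF}.
\end{enumerate}

\begin{prop}\label{prop:reciprocity}
Let $N/K$ be a finite unramified Galois extension with group $G$, and let
$(\varphi,y)$ be a liftable pair with $y\neq0$. Let $K(\sqrt d)$ be the fixed field
of $\ker y$, and write $\divis(d)=2\sum_\pp e_\pp\,\pp$. Then
\[
\sum_\pp e_\pp\,\varphi(\Frob_\pp)=0\quad\text{in }\QQ/\ZZ .
\]
\end{prop}

\begin{proof}
The map $E_y\to N^*$ sending $\pm t^k$ to $\pm(\sqrt d)^k$ is $G$-equivariant. So,
for suitable signs,
\[
u(g,h)=\pm(\sqrt d)^{f_\varphi(g,h)}
\]
is a $2$-cocycle. It defines a class $\alpha\in H^2(G,N^*)\subset\Br(K)$.

Let $\PP$ be a prime of $N$ above a finite prime $\pp$, with decomposition group
$D$. As $\PP/\pp$ is unramified, $v_\PP(\sqrt d)=e_\pp$, and so
$v_\PP\circ u=e_\pp f_\varphi$. On $D$ this cocycle represents
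$\delta(e_\pp\varphi|_D)$. By (B1), the invariant of $\alpha$ at $\pp$ is
$e_\pp\,\varphi(\Frob_\pp)$. At an infinite place the decomposition group is
trivial, so the invariant is zero. Now apply (B2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
Suppose that $N/K$ is unramified and that its Galois group has property
$(\mathrm L)_a$ or $(\mathrm L)_b$, with data $x,y,\varphi$. Let $L$ and
$M=K(\sqrt d)$ be the fixed fields of $\ker x$ and $\ker y$. They are unramified
quadratic extensions of $K$, equal in case (a) and distinct in case (b). Since $x/2$
is a multiple of $\varphi$, Proposition~\ref{prop:reciprocity} gives
\[
\sum_\pp e_\pp\,x(\Frob_\pp)=0\quad\text{in }\ZZ/2\ZZ .
\]
Now $x(\Frob_\pp)=1$ exactly when $\pp$ is inert in $L$. So $[L,M]=0$, contrary to
the hypothesis. The groups listed in Theorem~\ref{thm:general} have the required
properties by Corollary~\ref{cor:families} and Proposition~\ref{prop:star}.

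It remains to prove the last assertion of Theorem~\ref{thm:main}. As $\PSL(2,q^2)$
is perfect, the maximal solvable quotient of $G_q$ is
$G_q/\PSL(2,q^2)\cong(\ZZ/2\ZZ)^2$. It is realized by the compositum of any two
distinct unramified quadratic extensions.
\end{proof}

\begin{remark}\label{rem:solvable}
For $q=p^m$, the maximal solvable quotient of the full group $\Aut(\PSL(2,q^2))$ is
$\ZZ/2m\ZZ\times\ZZ/2\ZZ$. If $m$ is even, no field $K$ as in
Theorem~\ref{thm:main} has an unramified extension with this group. Indeed, the
group would have a character $\psi$ of order $4$. Let $L$ be the quadratic extension
belonging to $2\psi$, and let $M=K(\sqrt d)$ be another quadratic subextension.
Artin reciprocity gives $2\psi(\divis(d)/2)=\psi(\divis(d))=0$, so that $[L,M]=0$.
\end{remark}

\section{The triple cup product of a totally imaginary number field}\label{sec:cup}

In this section $K$ is totally imaginary and $X=\Spec\mathcal O_K$. Let
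$j\colon\Spec K\to X$ and $i_\pp\colon\Spec k(\pp)\to X$ be the inclusions of the
points of $X$. On the small \'etale site we have the divisor sequence
\[
0\to\GG_m\to j_*\GG_{m,K}\xrightarrow{\divis}\mathcal D\to0,
\qquad \mathcal D=\bigoplus_\pp i_{\pp*}\ZZ .
\]
We identify $H^2(X,\mathcal D)=\bigoplus_\pp H^2(k(\pp),\ZZ)$ with
$\bigoplus_\pp\QQ/\ZZ$ by $\delta\chi\mapsto\chi(\Frob_\pp)$. We use two standard
facts; see \cite{Mazur} or \cite[II.2.1 and its proof, II.3.1]{Milne}.
\begin{enumerate}
\item[(E1)] There is an isomorphism $H^3(X,\GG_m)\cong\QQ/\ZZ$ under which the
connecting map $H^2(X,\mathcal D)\to H^3(X,\GG_m)$ is the sum of the coordinates.
\item[(E2)] The map $\iota\colon\ZZ/2\ZZ\to\GG_m$, $1\mapsto-1$, is injective on
$H^3$. This is Artin--Verdier duality in top degree: the pairing
\[
H^3(X,\ZZ/2\ZZ)\times\Hom_X(\ZZ/2\ZZ,\GG_m)\to H^3(X,\GG_m)
\]
is perfect, and $\iota$ is the only non-zero element of the second factor.
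\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:cup}]
Write $M=K(\sqrt d)$ and $\divis(d)=2\sum_\pp e_\pp\,\pp$. Regard $x$ and $y$ as
characters of $G=\Gal(LM/K)$. Since $LM/K$ is unramified, every $G$-module defines a
locally constant sheaf on $X$. The resulting maps $H^i(G,-)\to H^i(X,-)$ respect
connecting maps and cup products.

The substitution $t\mapsto\sqrt d$ is a map $j^*E_y\to\GG_{m,K}$. Its adjoint is the
middle arrow of a commutative diagram with exact rows
\[
\begin{tikzcd}
0\arrow[r]&\ZZ/2\ZZ\arrow[r]\arrow[d,"\iota"]&E_y\arrow[r]\arrow[d]
 &\ZZ\arrow[r]\arrow[d]&0\\
0\arrow[r]&\GG_m\arrow[r]&j_*\GG_{m,K}\arrow[r]&\mathcal D\arrow[r]&0.
\end{tikzcd}
\]
The right vertical arrow sends $1$ to $\divis(\sqrt d)=\sum_\pp e_\pp\,\pp$.

Let $\xi\in H^2(X,\ZZ)$ be the image of $\delta(x/2)$. By Lemma~\ref{lem:cup}, the
upper connecting map sends $\xi$ to $x\cup x\cup y$. The right vertical arrow sends
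$\xi$ to the family $(e_\pp\,\xi|_{k(\pp)})_\pp=(e_\pp\,x(\Frob_\pp)/2)_\pp$. By
(E1) and the naturality of connecting maps,
\[
\iota_*(x\cup x\cup y)=\sum_\pp\frac{e_\pp\,x(\Frob_\pp)}2=\frac{[L,M]}2
\quad\text{in }\QQ/\ZZ .
\]
The theorem now follows from (E2).
\end{proof}

\end{document}
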